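\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand\F{\mathbb{F}}
\newcommand\cF{\mathcal{F}}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\dl{\delta}
\newcommand\lm{\lambda}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\setlist[enumerate,1]{label={\upshape (\alph*)}}

\title{The order of the automorphism group of an axial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

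\begin{abstract}
A finite-dimensional axial algebra whose fusion law does not involve $\frac12$ is known to have a finite automorphism group. We determine how large this group can be. In dimension $n\geq 2$, over a field of characteristic zero or $p>2n-2$, its order is at most $(n+1)!$, and equality holds only for the simplex algebra. The same is true for every algebra whose automorphism group is finite over the algebraic closure, whether or not it is axial or commutative. For algebras of Monster type $(\frac14,\frac1{32})$ in characteristic zero, the exact bound is $n!$.
\end{abstract}

\section{Introduction}

An axial algebra is a commutative, usually non-associative, algebra generated by idempotents called axes. The adjoint map of an axis is semisimple with eigenvalues in a set $\cF$, and its eigenspaces multiply according to a fusion law on $\cF$. Examples such as the Griess algebra and the Matsuo algebras have many automorphisms. Gorshkov, M\textsuperscript{c}Inroy, Mudziiri Shumba and Shpectorov showed that only one eigenvalue can cause there to be infinitely many.

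\begin{theorem}[\cite{GMMS}]\label{source}
In characteristic other than two, every finite-dimensional axial algebra whose fusion law does not contain $\frac12$ has a finite automorphism group.
\end{theorem}

Their proof shows that the Lie algebra of $\Aut(A)$ vanishes, so it says nothing about the order of the group. Every finite group is the automorphism group of some simple algebra \cite{GP}; see \cite{Cu} for axial constructions. Any restriction should therefore involve the dimension.

\begin{problem}
Find the largest order of a finite automorphism group of an $n$-dimensional axial algebra, and find the algebras attaining it.
\end{problem}

There is a natural candidate. For $n\geq2$, the \emph{simplex algebra} $H_n$ is spanned by $e_0,\ldots,e_n$, subject to the single linear relation $e_0+\cdots+e_n=0$, with
\[
e_i^2=e_i,\qquad e_ie_j=-\tfrac1{n-1}(e_i+e_j)\quad(i\neq j).
\]
In characteristic zero its automorphism group is $S_{n+1}$ \cite{Ha,DG}. The adjoint of $e_i$ has eigenvalue $-\frac1{n-1}$ on all $e_j-e_k$ with $j,k\neq i$. Hence $H_n$ is a primitive axial algebra with $\frac12\notin\cF$ whenever $n-1$, $n$ and $n+1$ are non-zero in the field. We prove that it is the unique extremal example in every dimension.

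\begin{theorem}\label{main axial}
Let $A$ be an axial algebra of dimension $n\geq2$ over a field of characteristic zero or $p>2n-2$, and suppose that $\frac12\notin\cF$. Then
\[
|\Aut(A)|\leq(n+1)!,
\]
with equality if and only if $A\cong H_n$.
\end{theorem}

The axes are needed only to guarantee finiteness. From now on, an \emph{algebra} is any finite-dimensional vector space over a field $\F$ with a bilinear product. We write $\bar A$ for the extension of $A$ to the algebraic closure of $\F$.

\begin{theorem}\label{main}
Let $A$ be an algebra of dimension $n\geq2$ such that $\Aut(\bar A)$ is finite.
\begin{enumerate}
\item Let $K\leq\Aut(A)$ have order not divisible by the characteristic. Let $m$ be the sum of the dimensions of the non-trivial irreducible constituents of the $K$-module $\bar A$, counted without multiplicity. Then $|K|\leq(m+1)!$.
\item If the characteristic is zero or $p>2n-2$, then $|\Aut(A)|\leq(n+1)!$, with equality if and only if $A\cong H_n$.
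\end{enumerate}
\end{theorem}

In characteristic zero it suffices to assume that $\Aut(A)$ is finite, since the rational points of a connected linear algebraic group are dense \cite[18.3]{Bo}. In particular, the theorem covers the axial algebras with $\frac12\in\cF$ whose groups happen to be finite. For the algebras computed in \cite{GMMS}, part (a) gives a smaller bound.

\begin{corollary}\label{Monster}
Let $A$ be an algebra of dimension $n\geq 2$ in characteristic zero. Suppose that $A$ is of Monster type $(\frac14,\frac1{32})$, or that $A$ is unital and $\Aut(A)$ is finite. Then $|\Aut(A)|\leq n!$. In both cases the bound is attained by $\F\oplus\cdots\oplus\F$.
\end{corollary}

We do not settle the characteristics $p\leq 2n-2$. There we obtain the bound $(n+1)!$ only for subgroups of order prime to $p$.

The closest earlier work known to us concerns smooth hypersurfaces. Howard and Sommese \cite{HS} and Szab\'o \cite{Sz} bounded their abelian automorphism groups, and Lemma \ref{abelian} is a version of Szab\'o's B\'ezout argument. Yang, Yu and Zhu \cite{YYZ} and Esser and Li \cite{EL} found the largest automorphism groups of smooth hypersurfaces, using Collins' bounds for primitive linear groups \cite{Co}. We follow their reduction to primitive modules. The idea that terms connecting different primitive modules lower the order of the group also appears in \cite{YYZ}. We have no smoothness condition, and we obtain such terms from finiteness alone (Lemma \ref{linked}). The proof depends on the classification of finite simple groups through Theorem \ref{Collins} and Lemma \ref{simple}.

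The paper is organised as follows. Section \ref{background} collects the group theory we use, and Section \ref{finiteness} derives three consequences of the finiteness of $\Aut(A)$. Section \ref{products} treats a single primitive module carrying a product. In Section \ref{decompositions} we bound the order of a group of automorphisms in terms of the dimensions of its constituents. This suffices unless one constituent is larger than all the others together, and that case is the subject of Section \ref{largest}. Section \ref{fields} passes to arbitrary fields and completes the proofs.

\section{Background}\label{background}

Until Section \ref{fields}, the field $\F$ is algebraically closed of characteristic zero.

Let $K$ be a finite group. The \emph{constituents} of a $K$-module are its irreducible summands, taken up to isomorphism. The module is \emph{homogeneous} if it has only one constituent, and a constituent is \emph{linear} if it has dimension one. A \emph{system of blocks} in an irreducible module $U$ is a decomposition of $U$ as a direct sum of at least two non-zero subspaces permuted by $K$. If there is none, $U$ is \emph{primitive}. We write $Z(U)$ for the subgroup of $K$ acting on $U$ by scalars, and call $K/Z(U)$ the \emph{projective image} of $K$ on $U$.

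We use Clifford theory in the following form; see \cite[Chapters 6 and 11]{Is}.

\begin{lemma}\label{Clifford}
Let $U$ be an irreducible $K$-module and let $S\unlhd K$.
\begin{enumerate}
\item The constituents of $U|_S$ all have the same dimension. Either $U|_S$ is homogeneous or its homogeneous components form a system of blocks.
\item If $U$ is primitive, then $U=E\otimes F$ for primitive modules $E$ and $F$ of a finite central extension of $K$, where the preimage of $S$ acts irreducibly on $E$ and by scalars on $F$.
\item Suppose that $K/S$ is abelian. If $U|_S$ is irreducible, then every irreducible $K$-module whose restriction contains $U|_S$ is the tensor product of $U$ with a linear module. If $U|_S$ is reducible, then $U$ is not homogeneous for some normal subgroup containing $S$.
\end{enumerate}
\end{lemma}

Throughout the paper, we set
\[
\gm(d)=2^d\,d!\qquad\text{and}\qquad\dl(d)=\tfrac12\gm(d).
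\]

\begin{theorem}[{Collins \cite[Theorem A]{Co}}]\label{Collins}
The projective image of a finite group on a primitive module of dimension $d\geq2$ has order at most $J(d)$, where $J(d)=(d+1)!$ except for the values in Table $\ref{table}$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{rrr}\hline\hline
$d$&$J(d)$&$\dl(d)$\\ \hline
2&60&4\\
3&360&24\\
4&25920&192\\
5&25920&1920\\
6&6531840&23040\\
7&1451520&322560\\
8&348364800&5160960\\
9&4199040&92897280\\
12&448345497600&980995276800\\ \hline\hline
\end{tabular}
\caption{The exceptional values of $J(d)$}\label{table}
\end{table}

We see from the table that
\begin{equation}\label{Jfacts}
\begin{aligned}
&J(d)=15\dl(d)\ \text{ for }d=2,3,&\qquad&J(d)<284\dl(d)\ \text{ for }d\geq2,\\
&J(d)<\dl(d)^2\ \text{ for }d\geq3,&&J(d)<\dl(d)\ \text{ for }d\geq9.
\end{aligned}
\end{equation}

\begin{lemma}\label{simple}
Let $T$ be a non-abelian finite simple group with a non-trivial irreducible module of dimension $e$. Then $e\geq3$ and $|\Aut(T)|\leq(2e)!$. If $|\Aut(T)|\geq(e+1)!$, then $T\cong A_{e+1}$ or $(T,e)$ is one of
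\[
(A_5,3),\ (L_2(7),3),\ (L_2(11),5),\ (U_4(2),5),\ (U_4(2),6),\ (U_3(3),6),\ (Sp_6(2),7).
\]
\end{lemma}

\begin{proof}
The second claim implies the bound $(2e)!$. For $e\leq250$, it is read off from the list of irreducible modules of dimension at most $250$ in \cite{HM}. So let $e>250$.

As $T$ is $2$-generated, $|\Aut(T)|\leq|T|^2$. Hence we may assume that $|T|>10^{54}$, which excludes the sporadic groups. If $T\cong A_k$, then $e\geq k-1$ and $|\Aut(T)|=k!$, so the claim holds. Finally, let $T$ be of Lie type and untwisted rank $\ell$, with parameter $q$ (the square root of the field size for Suzuki and Ree groups). The bounds of \cite{LS} give $q^\ell\leq2e+1$, and also $\ell\leq\log_2(2e+1)$. Since $|T|\leq q^{4\ell^2}$, we get
\[
\log_2|\Aut(T)|\leq8\big(\log_2(2e+1)\big)^2<\log_2(e+1)!.\qedhere
\]
\end{proof}

\begin{lemma}\label{permutation}
Let $u\geq4$ and let $\Pi\leq S_u$ be a primitive permutation group of index at most $2^u/(u+1)$. Then the stabiliser in $\Pi$ of a set of one or two points fixes no point outside this set.
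\end{lemma}

\begin{proof}
By Bochert's theorem \cite[Theorem 3.3B]{DM}, a primitive group not containing $A_u$ has index at least $\lfloor\frac{u+1}2\rfloor!$. This exceeds $2^u/(u+1)$ unless $u\in\{4,6,8\}$. There is no such group for $u=4$. For $u=8$ the least index is $30$, and for $u=6$ the only such group of index at most $9$ is $PGL_2(5)$. Thus $\Pi$ is $3$-transitive or $\Pi=A_4$, and in both cases the claim is clear.
\end{proof}

\begin{lemma}\label{two}
If $F_1$ and $F_2$ are primitive $2$-dimensional modules, then $F_1\otimes F_2$ has no $2$-dimensional submodule.
\end{lemma}

\begin{proof}
An invariant line in $S^2F_i$ would give an invariant line or pair of lines in $F_i$, so $S^2F_i$ is irreducible. Hence
\[
\Lambda^2(F_1\otimes F_2)=(S^2F_1\otimes\Lambda^2F_2)\oplus(\Lambda^2F_1\otimes S^2F_2)
\]
has no linear constituent. The exterior square of a $2$-dimensional submodule would be one.
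\end{proof}

\begin{lemma}\label{numbers}
\leavevmode
\begin{enumerate}
\item If $m=m_1+\cdots+m_r\geq2$ and $m_i\leq\lceil\frac m2\rceil$ for all $i$, then $\prod_i\gm(m_i)<(m+1)!$.
\item If $d,k\geq2$, then $k!\,\gm(d)^k<(dk+1)!$, unless $d=k=2$, when $k!\,\gm(d)^k=128$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factorial is log-convex, so $\prod_i m_i!\leq\lceil\frac m2\rceil!\lfloor\frac m2\rfloor!$. Now (a) follows from $\binom m{\lfloor m/2\rfloor}>2^m/(m+1)$.

For (b), let $\rho(d,k)=(dk+1)!/(k!\,\gm(d)^k)$. Then $\rho(2,2)=\frac{15}{16}$, and
\[
\frac{\rho(d+1,2)}{\rho(d,2)}=\frac{2d+3}{2d+2},\qquad
\frac{\rho(d,k+1)}{\rho(d,k)}=\frac1{(k+1)2^d}\binom{dk+d+1}d.
\]
The last ratio equals $\frac{2k+3}4$ when $d=2$, and it exceeds $(k+1)^{d-1}/2^d>1$ when $d\geq3$. So $\rho$ increases with $k$, and $\rho(d,2)$ increases with $d$. Finally, $\rho(3,2)=\frac{35}{32}$ and $\rho(2,3)=\frac{105}{64}$.
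\end{proof}

\section{Finiteness}\label{finiteness}

In Sections \ref{finiteness}--\ref{largest}, $A$ is an algebra with $\Aut(A)$ finite, and $K\leq\Aut(A)$. Unless another module is named, constituents are those of the $K$-module $A$.

\begin{lemma}\label{abelian}
If $K$ is abelian and has $r$ non-trivial constituents, then $|K|\leq2^r$.
\end{lemma}

\begin{proof}
Write $A=A_0\oplus\cdots\oplus A_r$ as the sum of homogeneous components, where $A_0$ is the fixed space, possibly zero. Set $x_0=1$ and take $(x_1,\ldots,x_r)\in(\F^\times)^r$. The map acting by $x_i$ on each $A_i$ is an automorphism if and only if $x_ix_j=x_l$ whenever $A_iA_j$ has a non-zero projection to $A_l$. As $\Aut(A)$ is finite, these equations have finitely many solutions in $(\F^\times)^r$. So the elements of $K$ are isolated solutions of a system of equations of degree at most two in $r$ variables. By B\'ezout's inequality \cite[Example 12.3.1]{Fu}, there are at most $2^r$ of them.
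\end{proof}

\begin{lemma}\label{icosahedral}
The group $L=SL_2(5)$ has no non-trivial action on $A$ by automorphisms in which all constituents have dimension at most three.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be the two irreducible $L$-modules of dimension two. The irreducible modules of dimension at most three are $\F$, $V$, $S^2V$, $V'$ and $S^2V'$. All of them extend to $G=SL(V)\times SL(V')$, and hence so does the action on $A$. We have
\[
V\otimes V=\F\oplus S^2V,\quad V\otimes S^2V=V\oplus S^3V,\quad S^2V\otimes S^2V=\F\oplus S^2V\oplus S^4V,
\]
and likewise for $V'$. Here $S^3V$ and $S^4V$ are irreducible for $L$. The mixed products $V\otimes V'$, $V\otimes S^2V'$, $S^2V\otimes V'$ and $S^2V\otimes S^2V'$ have $L$-constituents of dimensions $4$, $6$, $6$ and $4+5$, respectively. Therefore every $L$-homomorphism $A\otimes A\to A$ is a $G$-homomorphism. So $G$ acts on $A$ by automorphisms, and its image is infinite, a contradiction.
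\end{proof}

\begin{definition}
Three non-linear constituents $U_1,U_2,U_3$, not necessarily distinct, are \emph{linked} if $\Hom_K(U_i\otimes U_j,U_l)\neq0$ for some ordering $(i,j,l)$ of $1,2,3$.
\end{definition}

Equivalently, there is a non-zero invariant trilinear form on $\hat U_1\times\hat U_2\times\hat U_3$, where $\hat U_l=U_l^*$ and $\hat U_i=U_i$, $\hat U_j=U_j$. By irreducibility, this form embeds $\hat U_1$ in $\Hom(\hat U_2,\hat U_3^*)$, and similarly for the other indices. We note two consequences.
\begin{enumerate}[label={\upshape (L\arabic*)}]
\item\label{L1} An element acting by scalars on two of the $U_i$ acts by scalars on the third.
\item\label{L2} If $S=Z(U_1)$ acts on $\hat U_1$ by the character $\lm$, then $\hat U_1$ embeds in the $K$-module $\Hom_S(\lm\otimes\hat U_2,\hat U_3^*)$.
\end{enumerate}

Let $K^\circ$ be the intersection of the kernels of the linear constituents. Then $K/K^\circ$ is abelian.

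\begin{lemma}\label{linked}
Let $U$ be a non-linear constituent such that $U|_{K^\circ}$ is irreducible. Then some linked triple has a member which is the tensor product of $U$ or $U^*$ with a linear module.
\end{lemma}

\begin{proof}
Write $A=C\oplus B\oplus B'$ as follows. The space $C$ is the fixed space of $K^\circ$, which is the sum of the linear $K$-submodules. The space $B$ is the sum of the $K^\circ$-submodules isomorphic to $U$ or $U^*$, and $B'$ is the sum of the remaining homogeneous components for $K^\circ$. All three are $K$-submodules. By Lemma \ref{Clifford}(c), each constituent of $B$ is the tensor product of $U$ or $U^*$ with a linear module.

Suppose that the lemma fails. View the product as a tensor in $A^*\otimes A^*\otimes A$, and split it according to the above decomposition. Then every non-zero component with one slot in $B$ has another slot in $C$. By Schur's lemma for $K^\circ$, the remaining slot is also in $B$. Moreover, the component is built from $K^\circ$-invariant pairings between copies of $U$ and $U^*$.

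Let $G\leq GL(U)$ be the group preserving all such pairings. If $U|_{K^\circ}$ is not self-dual, then $G=GL(U)$. Otherwise, $G$ is the orthogonal or symplectic group of the invariant form, which is unique up to a scalar. In each case $G$ is infinite, since $\dim U\geq2$. Write $B$ as a direct sum of copies of $U$ and $U^*$ for $K^\circ$. Let $G$ act naturally on each copy and trivially on $C\oplus B'$. This action is faithful and preserves every component of the product, a contradiction.
\end{proof}

\section{Invariant products}\label{products}

We now consider a primitive module which is linked to itself.

\begin{proposition}\label{self}
Let $P\leq GL(U)$ be finite and primitive, where $\dim U=d\geq2$. Suppose that $\Hom_P(U\otimes U,U)\neq0$ and $|P|\geq(d+1)!$. Then either $P\cong S_{d+1}$, or $d=3$ and $P\cong A_5$.
\end{proposition}

\begin{proof}
A scalar $z$ preserving a non-zero product satisfies $z^2=z$, so $z=1$. By primitivity, abelian normal subgroups of $P$ consist of scalars, and hence they are trivial. So the socle of $P$ is a product $T_1\times\cdots\times T_k$ of non-abelian simple groups, and $P$ embeds in its automorphism group. The socle acts homogeneously and faithfully on $U$. Its constituent is thus a tensor product of non-trivial $T_i$-modules of dimensions $e_i\geq3$, and $e_1\cdots e_k$ divides $d$. By Lemma \ref{simple},
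\[
|P|\leq k!\prod_i(2e_i)!\leq\Big(2\sum_ie_i\Big)!.
\]
Hence $2\sum_i e_i>d$. This leaves two possibilities: either $k=1$ and $e_1=d$, or $k=2$ and, say, $e_1=3$. In the second case $|P|\leq1440\,(2e_2)!<(3e_2+1)!\leq(d+1)!$, which is impossible.

So $T=T_1$ is irreducible on $U$, and $P$ lies in the stabiliser in $\Aut(T)$ of the character of $U$. We go through the cases of Lemma \ref{simple}, using the character tables in \cite{ATLAS}. If $T\cong A_{d+1}$, the stabiliser is isomorphic to $S_{d+1}$, also when $d=5$. For $(A_5,3)$ and $(L_2(11),5)$, the outer automorphism moves the character, so $P=T$. The second of these is excluded as $660<6!$. For $(L_2(7),3)$, the module $U\otimes U$ is the sum of $U^*\not\cong U$ and an irreducible module of dimension $6$. For $(U_4(2),5)$, $(U_4(2),6)$, $(U_3(3),6)$ and $(Sp_6(2),7)$, the dimensions of the constituents of $U\otimes U$ are
\[
10+15,\qquad1+15+20,\qquad1+14+21,\qquad1+21+27,
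\]
respectively. So in these last five cases there is no non-zero invariant product.
\end{proof}

\section{Decompositions}\label{decompositions}

For a $K$-module $M$, define
\[
\Gamma(K,M)=\prod_E\gm(\dim E),
\]
where $E$ runs through the non-trivial constituents of $M$, each taken once. Our aim in this section is the following bound.

\begin{proposition}\label{product}
For every $K\leq\Aut(A)$, we have $|K|\leq\Gamma(K,A)$.
\end{proposition}

We first record how $\Gamma$ behaves on passing to a subgroup.

\begin{lemma}\label{drop}
Let $M$ be a $K$-module, let $H\leq K$, and put $Q=\Gamma(K,M)/\Gamma(H,M)$. Then $Q\geq1$. Furthermore, the following hold.
\begin{enumerate}
\item If $H$ is the kernel of the action on a system of blocks in a constituent of $M$, then $Q\geq|K:H|$.
\item If $H$ acts by scalars on pairwise non-isomorphic non-linear constituents $E_1,\ldots,E_r$ of $M$, then $Q\geq\prod_i\dl(\dim E_i)$.
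\item If $H$ acts trivially on a non-trivial constituent $E$ of $M$, then $Q\geq\gm(\dim E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-trivial $H$-constituent of $M$ occurs in a non-trivial $K$-constituent $E$. Hence $Q\geq\prod_E\gm(\dim E)/\Gamma(H,E)$. Each factor is at least $1$, because $\gm(a)\gm(b)\leq\gm(a+b)$. If $H$ preserves each of $k$ blocks of dimension $d$ in $E$, then $\Gamma(H,E)\leq\gm(d)^k\leq\gm(dk)/k!$. If $H$ acts on $E$ by scalars, then $\Gamma(H,E)\leq2$, and if it acts trivially, then $\Gamma(H,E)=1$.
\end{proof}

We prove Proposition \ref{product} in a series of lemmas. Let $K$ be a counterexample of least order. It is non-abelian by Lemma \ref{abelian}. For every proper subgroup $H$, minimality gives
\begin{equation}\label{minimal}
|K:H|>\Gamma(K,A)/\Gamma(H,A).
\end{equation}
By Lemma \ref{drop}(a), all constituents are primitive. By Lemma \ref{drop}(b), for pairwise non-isomorphic non-linear constituents $E_1,\ldots,E_r$, with $r\geq1$, we have
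\begin{equation}\label{index}
|K:Z(E_1)\cap\cdots\cap Z(E_r)|>\prod_i\dl(\dim E_i).
\end{equation}

\begin{lemma}\label{normal}
Let $U$ be a non-linear constituent. Suppose that a normal subgroup of $K$ acts on $U$ neither irreducibly nor by scalars. Then $\dim U=4$, the constituent of this subgroup has dimension two, and $|K:Z(U)|\leq3600$.
\end{lemma}

\begin{proof}
Let $d=\dim U$. By Lemma \ref{Clifford}(b) and \eqref{index}, we have $d=ef$ with $e,f\geq2$ and
\[
\dl(d)<|K:Z(U)|\leq\min\{J(d),J(e)J(f)\}.
\]
So $d\leq8$ by \eqref{Jfacts}. Since $J(2)J(3)=21600<\dl(6)$ and $J(2)J(4)=1555200<\dl(8)$, only $e=f=2$ remains.
\end{proof}

Call a constituent \emph{icosahedral} in either of two cases: it has dimension two or three and projective image $A_5$, or it is a tensor product of two $2$-dimensional modules and has projective image $A_5\times A_5$.

\begin{lemma}\label{triples}
Every member of a linked triple is icosahedral.
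\end{lemma}

\begin{proof}
Let $U_1,U_2,U_3$ be linked, of dimensions $d_1\leq d_2\leq d_3$. First suppose that all three are isomorphic. Apply \eqref{minimal} and Lemma \ref{drop}(c) to the kernel of $U_1$. We see that the image of $K$ on $U_1$ has order greater than $\gm(d_1)\geq(d_1+1)!$. By Proposition \ref{self}, $d_1=3$ and this image is $A_5$, as required.

Now suppose that they are not all isomorphic. Let $S=Z(U_1)$ and $Z=Z(U_1)\cap Z(U_2)\cap Z(U_3)$. The group $S$ acts homogeneously on $U_2$ and $U_3$. By \ref{L2}, its constituents there have the same dimension $e$, and their multiplicities $f_2\leq f_3$ satisfy $f_2f_3\geq d_1\geq2$.

Assume that $e=1$, so that $S=Z$. One of $U_2$ and $U_3$ has dimension $d_3$ and is not isomorphic to $U_1$. Hence $J(d_1)>\dl(d_1)\dl(d_3)$ by \eqref{index}. By \eqref{Jfacts}, this forces $d_1=2$ and $\dl(d_3)<15$, so $d_1=d_2=d_3=2$. This contradicts Lemma \ref{two}.

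So $e\geq2$. As $f_3\geq2$, Lemma \ref{normal} gives $e=f_3=2$, and then $f_2\in\{1,2\}$.

Assume that $f_2=2$. Decompose $\hat U_2=E_2\otimes F_2$ and $\hat U_3^*=E_3\otimes F_3$ with respect to $S$, as in Lemma \ref{Clifford}(b). By Schur's lemma, the module $\Hom_S(\lm\otimes\hat U_2,\hat U_3^*)$ in \ref{L2} is the tensor product of $F_2^*\otimes F_3$ with a linear module. So Lemma \ref{two} shows that $d_1\in\{3,4\}$. There are two cases.
\begin{itemize}
\item Two of the $U_i$ are isomorphic. Then \ref{L1} shows that $Z$ equals $Z(U_2)$ or $Z(U_3)$. Hence $|K:Z|\leq3600<\dl(3)\dl(4)$, contrary to \eqref{index}.
\item The $U_i$ are pairwise non-isomorphic. By \ref{L1}, $S/Z$ is the projective image of $S$ on $U_2$, so it embeds in the projective image on $E_2$. Hence $|K:Z|\leq60J(d_1)<\dl(d_1)\dl(4)^2$, again contrary to \eqref{index}.
\end{itemize}

Therefore $f_2=1$ and $(d_1,d_2,d_3)=(2,2,4)$. Comparing dimensions, $\hat U_3^*\cong\hat U_1\otimes\hat U_2$. This module is irreducible, so $U_1\not\cong U_2$. Now \eqref{index} gives $|K:Z|>4\cdot4\cdot192=3072$. By \ref{L1}, $K/Z$ embeds in the product of the projective images on $U_1$ and $U_2$, each of which is $A_4$, $S_4$ or $A_5$. Hence $K/Z\cong A_5\times A_5$, and all three constituents are icosahedral.
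\end{proof}

\begin{proof}[Proof of Proposition $\ref{product}$]
Every non-linear constituent is primitive, so it is irreducible for $K^\circ$ by Lemma \ref{Clifford}(a,c). By Lemmas \ref{linked} and \ref{triples}, it is icosahedral. The centre of $K$ is the intersection of the groups $Z(U)$. So the quotient of $K$ by its centre is a non-trivial subdirect product of copies of $A_5$, and hence a direct product of such copies.

Let $L$ be the derived subgroup of the preimage of one direct factor. Then $L$ is normal in $K$ and is a non-trivial quotient of $SL_2(5)$. On a $4$-dimensional constituent, the projective image of $L$ is a proper normal subgroup of $A_5\times A_5$. So $L$ acts by scalars on one of the two tensor factors. Thus all $L$-constituents of $A$ have dimension at most three, which contradicts Lemma \ref{icosahedral}.
\end{proof}

\section{The largest constituent}\label{largest}

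Let $K\leq\Aut(A)$, and let $m$ be the sum of the dimensions of the non-trivial constituents, each taken once. If $m\leq1$, then $|K|\leq(m+1)!$ by Lemma \ref{abelian}. In this section we deal with all other values of $m$.

\begin{theorem}\label{sharp}
Suppose that $m\geq2$ and $|K|\geq(m+1)!$. Then $K\cong S_{m+1}$, and there is only one non-trivial constituent.
\end{theorem}

Let $U$ be a non-trivial constituent of the largest dimension $u$. Let $R$ be the direct sum of the other non-trivial constituents, each taken once, and let $t=\dim R=m-u$. By Proposition \ref{product} and Lemma \ref{numbers}(a), we have $u>\lceil\frac m2\rceil$, that is, $u\geq t+2$. Set
\[
\bt=\frac{(m+1)!}{\gm(t)}=(u+1)!\prod_{j=1}^t\frac{u+1+j}{2j}.
\]
Every factor in the product exceeds $1$. Hence
\begin{equation}\label{beta}
\bt\geq(u+1)!,\qquad\bt\geq\tfrac52(u+1)!\ \text{ if }t\geq1,\qquad\bt>5(u+1)!\ \text{ if }t\geq2.
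\end{equation}
Since $\Gamma(K,R)\leq\gm(t)$, our assumption implies that
\begin{equation}\label{big}
|K|\geq\bt\,\Gamma(K,R).
\end{equation}
On the other hand, Proposition \ref{product} gives, for every $H\leq K$,
\begin{equation}\label{split}
|H|\leq\Gamma(H,U)\,\Gamma(H,R)\leq\Gamma(H,U)\,\Gamma(K,R).
\end{equation}

We must show that $t=0$ and $K\cong S_{u+1}$. When $t>0$, we will obtain a contradiction using only \eqref{big} and the irreducibility of $U$. So in this case we replace $K$ by a minimal subgroup with these two properties, keeping $U$, $R$, $u$, $t$ and $\bt$ unchanged. Every non-trivial constituent other than $U$ still occurs in $R$, and so has dimension at most $u-2$.

\begin{lemma}\label{Rprimitive}
All constituents of $R$ are primitive.
\end{lemma}

\begin{proof}
Otherwise, let $H\unlhd K$ be the kernel of the action on a system of blocks in one of them. By Lemma \ref{drop}(a), $H$ also satisfies \eqref{big}. By minimality, $U|_H$ is reducible, so its constituents have dimension at most $\frac u2$. Then $\Gamma(H,U)<(u+1)!\leq\bt$ by Lemma \ref{numbers}(a), which contradicts \eqref{split}.
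\end{proof}

\begin{lemma}\label{lines}
Every system of blocks in $U$ consists of lines.
\end{lemma}

\begin{proof}
Suppose that there are $k\geq2$ blocks of dimension $d\geq2$, and let $H$ be the kernel of the action on them. By \eqref{split}, $|K|\leq k!\,\gm(d)^k\,\Gamma(K,R)$. Now \eqref{beta}, \eqref{big} and Lemma \ref{numbers}(b) force $d=k=2$, $t=0$ and $120\leq|K|\leq128$. In particular, $K=K^\circ$ acts faithfully on $U$. By Lemma \ref{linked}, $U$ carries a non-zero invariant product. So $K$ contains no non-trivial scalars, and its centre is trivial.

A group with a primitive $2$-dimensional module has order divisible by $24$. Indeed, its projective image contains $A_4$, and the Klein four-group there has a non-abelian preimage. As $60\leq|H|\leq64$, the group $H$ is imprimitive on each block. So $K$ permutes four lines spanning $U$, preserving their division into two pairs. Let $D$ be the kernel of this action. Then $|K:D|\leq8$, and $|D|\leq16$ by Lemma \ref{abelian}. Hence $K/D$ is dihedral of order $8$, and $|D|\in\{15,16\}$.

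If $|D|=16$, then $K$ is a $2$-group with trivial centre, which is absurd. If $|D|=15$, then the characters of $D$ on the four lines are distinct, by Lemma \ref{abelian}. So the non-abelian group $K/D$ embeds in the abelian group $\Aut(D)$, again a contradiction.
\end{proof}

Consequently, a normal subgroup of $K$ acts on $U$ either homogeneously or with $u$ distinct linear characters.

\begin{lemma}\label{Ulinked}
The constituent $U$ belongs to a linked triple.
\end{lemma}

\begin{proof}
No other constituent has dimension $u$. So, by Lemma \ref{linked}, it suffices to show that $U|_{K^\circ}$ is irreducible. Suppose that it is not. Then $K^\circ\neq K$, so $t\geq1$ and $u\geq3$. By Lemma \ref{Clifford}(c), some normal subgroup containing $K^\circ$ has $u$ distinct characters on $U$. The group induced by $K$ on the corresponding lines is abelian and transitive, so it has order $u$. Applying \eqref{split} to the kernel, we get $|K|\leq u\,2^u\,\Gamma(K,R)$. But $u\,2^u\leq(u+1)!<\bt$, contrary to \eqref{big}.
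\end{proof}

\begin{lemma}\label{Uself}
We have $\Hom_K(U\otimes U,U)\neq0$.
\end{lemma}

\begin{proof}
Otherwise, there is a linked triple $U_1,U,U'$ in which $U_1$ is a constituent of $R$. Let $d=\dim U_1$, so that $2\leq d\leq t\leq u-2$, and let $S=Z(U_1)$. If $U|_S$ were irreducible, the space of homomorphisms in \ref{L2} would have dimension at most $(\dim U')/u\leq1$. It has dimension at least $d$, so $U|_S$ is reducible. By the remark after Lemma \ref{lines},
\[
\Gamma(S,U)\leq c(u):=\max\{2^u,\gm(\lfloor u/2\rfloor)\}.
\]
By Lemma \ref{Rprimitive}, $|K:S|\leq J(d)$. Together with \eqref{split} and Lemma \ref{drop}(b), this gives
\[
|K|\leq\frac{J(d)}{\dl(d)}\,c(u)\,\Gamma(K,R).
\]
So, by \eqref{beta} and \eqref{big}, $J(d)/\dl(d)>5(u+1)!/c(u)$. However, $(u+1)!/c(u)$ is at least $7$ for $u\geq4$, and at least $78$ for $u\geq6$. Thus $J(d)/\dl(d)>35$ in all cases, and $J(d)/\dl(d)>390$ if $d\geq4$. This contradicts \eqref{Jfacts}.
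\end{proof}

\begin{proof}[Proof of Theorem $\ref{sharp}$]
Let $P$ be the image of $K$ on $U$. By Lemma \ref{Uself}, $P$ contains no non-trivial scalars. Applying \eqref{split} to the kernel of $U$, we get $|K|\leq|P|\,\Gamma(K,R)$. Therefore
\begin{equation}\label{P}
|P|\geq\bt\geq(u+1)!.
\end{equation}
If $|P|=(u+1)!$, then $t=0$ by \eqref{beta}, and so $K\cong P$.

First suppose that $U$ is primitive. By Proposition \ref{self}, either $P\cong S_{u+1}$, and we are done, or $u=3$ and $P\cong A_5$. In the latter case $t\leq1$, so all other constituents are linear. Then the derived subgroup of $K$ is $A_5$, contrary to Lemma \ref{icosahedral}.

Now suppose that $U$ is imprimitive. By Lemma \ref{lines}, $K$ permutes $u$ lines spanning $U$, and the induced group $\Pi\leq S_u$ is primitive. Let $D$ be the kernel of this action. If $D$ were homogeneous on $U$, it would act by scalars, hence trivially. This would give $|P|\leq u!$, contrary to \eqref{P}. So the characters $\chi_1,\ldots,\chi_u$ of $D$ on the lines are distinct. Being conjugate, they are all non-trivial. From \eqref{big} and \eqref{split},
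\begin{equation}\label{Pi}
\bt\,\Gamma(K,R)\leq|K|\leq2^u\,|\Pi|\,\Gamma(K,R).
\end{equation}
In particular, $\Pi$ has index at most $2^u/(u+1)$ in $S_u$.

Since $U$ has a non-zero invariant product, $\chi_i\chi_j=\chi_l$ for some $i$, $j$ and $l$, where possibly $i=j$. As the characters are non-trivial, $l\notin\{i,j\}$. As they are distinct, the stabiliser of $\{i,j\}$ in $\Pi$ fixes $l$. By Lemma \ref{permutation}, $u\leq3$.

If $u=2$, then $\chi_1^2=\chi_2$ and $\chi_2^2=\chi_1$. So $D$ induces a group of order $3$ on $U$, and $P\cong S_3$.

If $u=3$ and $\Pi=S_3$, then $i\neq j$, and each of the three characters is the product of the other two. So $D$ induces a group of order $4$ on $U$, and $|P|=24$. If $u=3$ and $|\Pi|=3$, then \eqref{Pi} gives $t=0$ and $|K|=24$. In both cases $K\cong P$ has order $24$ and trivial centre, so $K\cong S_4$.
\end{proof}

\section{Arbitrary fields}\label{fields}

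We now drop the assumptions on $\F$. Let $A$ be an algebra of dimension $n\geq2$ such that $\Aut(\bar A)$ is finite.

\begin{lemma}\label{tame}
If $\F$ has characteristic $p>2n-2$, then $p$ does not divide $|\Aut(\bar A)|$.
\end{lemma}

\begin{proof}
Suppose that $g=1+N$ is an automorphism of order $p$. Then $N^n=0$. For $s\in\bar\F$, set $g_s=\sum_{k<n}\binom sk N^k$. These maps are invertible and pairwise distinct. For $x,y\in\bar A$, the vector $g_s(xy)-g_s(x)g_s(y)$ is a polynomial in $s$ of degree at most $2n-2<p$. It vanishes for all $s\in\F_p$, because then $g_s$ is a power of $g$. So it vanishes identically, and every $g_s$ is an automorphism. This contradicts finiteness.
\end{proof}

\begin{lemma}\label{lift}
Theorem $\ref{sharp}$, and the bound $|K|\leq(m+1)!$, hold for the action on $\bar A$ of every $K\leq\Aut(A)$ of order not divisible by the characteristic.
\end{lemma}

\begin{proof}
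Only characteristic $p>0$ needs an argument. Let $W$ be the ring of Witt vectors of $\bar\F$. Since $p$ does not divide $|K|$, the module $\bar A$ lifts to a $WK$-lattice $\tilde A$. The constituents in characteristic zero correspond bijectively to those of $\bar A$ and have the same dimensions \cite[15.5]{Se}. Lift the product of $\bar A$ to $\tilde A$ arbitrarily and average it over $K$. This makes $\tilde A$ a $W$-algebra which reduces to $\bar A$ and on which $K$ acts by automorphisms.

The automorphism group scheme of $\tilde A$ is of finite type over $W$, and its special fibre has dimension zero. Fibre dimension is upper semicontinuous \cite[13.1.3]{EGA}. Applying this along the identity section, we see that the generic fibre also has dimension zero. So Section \ref{largest} applies to $\tilde A$ extended to the algebraic closure of the field of fractions of $W$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
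Part (a) is contained in Lemma \ref{lift}. By Lemma \ref{tame}, in part (b) we may take $K=\Aut(A)$, and the bound follows because $m\leq n$. The algebra $H_n$ admits $S_{n+1}$, so it attains the bound.

Conversely, suppose that $|K|=(n+1)!$. Then $m=n$. By Lemma \ref{lift}, $K\cong S_{n+1}$ and $\bar A$ is irreducible. The characteristic does not divide $|K|$, so the ordinary representation theory of $S_{n+1}$ applies over $\F$; see \cite{JK}. Let $V$ be the standard module of dimension $n$. After twisting by an outer automorphism if necessary when $n=5$, the module $A$ is isomorphic to $V$ or $V\otimes\mathrm{sgn}$. In both cases $A\otimes A\cong V\otimes V$. This module is multiplicity-free, with constituents labelled by
\[
(n+1),\qquad(n,1),\qquad(n-1,2),\qquad(n-1,1,1),
\]
the third being absent when $n=2$.

The product of $A$ is non-zero, as $\Aut(\bar A)$ is finite. The module $V\otimes\mathrm{sgn}$ has label $(2,1^{n-1})$, so it occurs in this list only for $n\leq3$. For $n=2$ it is isomorphic to $V$. For $n=3$ it is $\Lambda^2V$, and its only invariant products are the multiples of the cross product, which have infinitely many automorphisms. Hence $A\cong V$ as a module. The invariant product on $V$ is unique up to a scalar, and multiplying a product by a non-zero scalar gives an isomorphic algebra. Thus $A\cong H_n$.
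\end{proof}

\begin{proof}[Proof of Theorem $\ref{main axial}$]
The characteristic is not two, and $\bar A$ is an axial algebra with the same fusion law as $A$. So $\Aut(\bar A)$ is finite by Theorem \ref{source}, and Theorem \ref{main}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{Monster}$]
In both cases $\Aut(\bar A)$ is finite. If $A$ is unital, then its identity element is fixed by $\Aut(A)$. If $A$ is of Monster type $(\frac14,\frac1{32})$, consider the invariant linear form $x\mapsto\mathrm{tr}(\mathrm{ad}_x)$. Its value on an axis is a positive rational number, so it is non-zero. In either case $\bar A$ has a trivial constituent. Hence $m\leq n-1$, and Theorem \ref{main}(a) gives the bound. Finally, $\F\oplus\cdots\oplus\F$ is unital, is generated by primitive axes with eigenvalues $1$ and $0$, and has automorphism group $S_n$.
\end{proof}

Our argument uses complete reducibility throughout, and it does not control elements of order $p$ when $p\leq2n-2$. In that range, B\'ezout's inequality in the $n^2$ matrix entries gives only $|\Aut(A)|\leq2^{n^2}$. We know of no example exceeding $(n+1)!$, and so we end with the following.

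\begin{question}
Does the bound $|\Aut(A)|\leq(n+1)!$ hold in every characteristic for $n$-dimensional algebras $A$ with $\Aut(\bar A)$ finite?
\end{question}

\end{document}
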